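\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Roman{section}.\alph{subsection}}
\newtheorem{thmout}{Theorem}
\renewcommand{\thethmout}{\Alph{thmout}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor*}{Corollary}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathscr T}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\graph}{\operatorname{graph}}
\let\epsilon\varepsilon
\let\phi\varphi

\title{\scshape Lagrangian metric geometry\\ without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
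\maketitle

\begin{abstract}
\noindent Chass\'e proved that the usual symplectic metrics have a common compact completion on spaces of exact or monotone Lagrangian submanifolds which are uniformly tame and have uniformly bounded curvature. We remove the curvature bound. For exact Lagrangians, tameness alone gives the conclusion in each Hamiltonian isotopy class, with optimal H\"older estimates between the Hofer and Hausdorff metrics. If the local tameness constant is below a threshold depending only on the dimension, the whole theorem holds, in the exact and monotone cases, and there are finitely many Hamiltonian isotopy classes. For large tameness constants both restrictions in the first result are necessary, even under a volume bound. In particular, we find uniformly tame, Hamiltonian isotopic monotone Lagrangians which Hausdorff-converge but stay uniformly apart in the Hofer metric.
\end{abstract}

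\tableofcontents

\section{Introduction and main results}

In~\cite{Cha24}, building on~\cite{Cha23,Cha22}, Chass\'e studied the spaces $\mathscr L^\star_k$ of Lagrangian submanifolds which lie in a fixed compact set and obey two Riemannian bounds. The first is a bound $k$ on the second fundamental form. The second, tameness, compares intrinsic and extrinsic distances. Here $\star=e$ stands for exact Lagrangians in a Liouville manifold, and $\star=m(\rho)$ for $\rho$-monotone ones which bound enough disks. His main theorem says that the Hofer metric $d_H$, the spectral metrics, and the shadow and fragmentation metrics have the same topology and the same compact completion on $\mathscr L^\star_k$. He deduces that $\mathscr L^\star_k$ meets finitely many Hamiltonian isotopy classes. Some Riemannian bound is needed, since without one even the spectral metric is in general not totally bounded~\cite{ABC,GVZ}.

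The curvature bound drives his proof, because it makes Hausdorff-close Lagrangians graphs over each other. In this paper we determine how much of the theorem depends on it. Fix a compact subset $W$ of $(M^{2n},\omega,g)$. We say that $L$ is \emph{$(a,r)$-tame} if
\[
d_L(x,y)\le a\,d_M(x,y)\qquad\text{for all }x,y\in L\text{ with }d_M(x,y)\le r .
\]
Up to renaming the constants, this is the tameness condition of~\cite{Cha24}. Let $\T^\star_{a,r}$ be the space of $(a,r)$-tame Lagrangians of type $\star$ contained in $W$. We assume no bound on curvature, volume or topology. We call a metric \emph{admissible} if it is of Chekanov type and dominated by $d_H$. This is the class treated in~\cite{Cha24}, and it contains the metrics named above. The Hausdorff metric is denoted by $\delta_H$.

\begin{thmout}\label{A}
Let $M$ be a Liouville manifold, $a\ge1$ and $r>0$. There is $C>0$ such that
\[
C^{-1}\delta_H(L,L')^2\le d_H(L,L')\le C\,\delta_H(L,L')
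\]
for all Hamiltonian isotopic $L,L'\in\T^e_{a,r}$. On the intersection of $\T^e_{a,r}$ with any Hamiltonian isotopy class, every admissible metric is uniformly equivalent to $\delta_H$. Hence these metrics have the same topology and the same completion there, and that completion is compact.
\end{thmout}

Both exponents are optimal. Compare the zero-section of $T^*T^n$ with the graph of $d(t\sin q_1)$, for which $\delta_H=t$ and $d_H=2t$~\cite{Mil}, and with the graph of $d(j^{-2}\sin jq_1)$, for which $\delta_H=j^{-1}$ and $d_H=2j^{-2}$.

A symplectomorphism satisfies $\|d\phi^{-1}\|=\|d\phi\|$, and bi-Lipschitz maps preserve tameness. We therefore get the following.

\begin{cor*}
Let $L_0$ be exact and $k\ge1$. The Lagrangians $\phi(L_0)\subseteq W$, with $\phi$ Hamiltonian and $\|d\phi\|\le k$, form a Hofer-precompact set of finite Hofer diameter.
\end{cor*}

For such images, Chass\'e and Leclercq~\cite{CL} had bounded the Hausdorff distance to $L_0$ in terms of the spectral distance. Compactness requires the opposite inequality.

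When $a$ is close to $1$, we need neither exactness nor a fixed isotopy class.

\begin{thmout}\label{B}
There is $a_n>1$, depending only on $n$, with the following property. Let $\star\in\{e,m(\rho)\}$ and $r>0$. There are $R,C>0$ such that any $L,L'\in\T^\star_{a_n,r}$ with $\delta_H(L,L')\le R$ are Hamiltonian isotopic and satisfy $d_H(L,L')\le C\delta_H(L,L')$.

On all of $\T^\star_{a_n,r}$, every admissible metric $d$ is uniformly equivalent to $\delta_H$, and the common completion is compact. The space meets finitely many Hamiltonian isotopy classes, and these are a positive $d$-distance apart in it.
\end{thmout}

A short curve of bounded curvature is barely longer than its chord, so $\mathscr L^\star_k\subseteq\T^\star_{a_n,r}$ for some $r=r(k)$. Thus Theorem~\ref{B} contains Theorems~A and~B of~\cite{Cha24}. It also covers families of unbounded curvature, such as the graphs of $du$ with $u$ in a small $C^2$-ball.

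The natural common strengthening of these two results would be Chass\'e's theorem on all of $\T^\star_{a,r}$ for every $a$. It is false, even if the volume is bounded too.

\begin{thmout}\label{Cth}
There are a Weinstein manifold $X$ of dimension $8$ and a Hausdorff-convergent sequence $\{L_j\}$ in some $\T^e_{a,r}(X)$, of bounded volume, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item No two of the $L_j$ are Hamiltonian isotopic.
\item The products $L_j\times S^1\subseteq X\times\C$ lie in a single space $\T^{m(\rho)}_{a',r'}$ and are all Hamiltonian isotopic, but $d_H(L_i\times S^1,L_j\times S^1)\ge\frac12$ for $i\ne j$.
\end{enumerate}
\end{thmout}

By (i), Theorem~\ref{A} cannot be extended across isotopy classes. By (ii), it cannot be extended to monotone Lagrangians.

Several known ideas enter the proofs. The scaling of symplectic metrics under Liouville flows was used by Bisgaard~\cite{Bis}, Arnaud and F\'ejoz~\cite{AF}, and Arnaud, Humili\`ere and Viterbo~\cite{AHV}. Our lower bounds follow the scheme of~\cite{Cha23}, which rests on Sikorav's monotonicity lemma~\cite{Sik}. Theorem~\ref{B} is a Hamiltonian version of Reifenberg's construction~\cite{Rei}; the link between small chord-arc constants and flatness goes back to Semmes~\cite{Sem} and Blatt~\cite{Bla}. Theorem~\ref{Cth} is inspired by the infinite families of fillings which Casals and Gao~\cite{CG} obtained from Legendrian loops, and it uses the circle bundle construction of~\cite{ALP}.

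\begin{rem}
The constant $a_n$ comes from a compactness argument and is not explicit. We do not know whether a volume bound alone gives Hofer precompactness within one class of exact Lagrangians.
\end{rem}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the setting and proves two estimates on primitives. Section~\ref{sec:tame} treats arbitrary tameness constants and proves Theorem~\ref{A}. Theorem~\ref{B} is proved in Section~\ref{sec:flat}, and Theorem~\ref{Cth} in Section~\ref{sec:ex}. The appendix contains the flatness lemma needed for Theorem~\ref{B}.

\section{Preliminaries}\label{sec:prelim}
We recall the definitions in Subsection~\ref{ss:def}. In Subsection~\ref{ss:prim}, we show that tameness controls the primitives of a Lagrangian. This control replaces the graph property used in~\cite{Cha24}.

\subsection{Definitions and notation}\label{ss:def}
The manifold $M$ is closed or convex at infinity, and $g=\omega(\cdot,J\cdot)$ is complete. Lagrangians are closed, connected and embedded unless we say otherwise, and Hamiltonians have compact support. A Lagrangian $L$ has type $m(\rho)$ if $\omega=\rho\mu$ on $\pi_2(M,L)$, its minimal Maslov number is at least $2$, and it \emph{bounds enough disks}. The last condition means that boundaries of disks span $H_1(L;\R)$.

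Unless they are called \emph{dimensional}, constants may depend on $M$, $J$, $W$, $a$, $r$, and on the Liouville form or $\rho$. They never depend on the Lagrangians. The letters $C$ and $c$ denote positive constants which may change from line to line.

\begin{defn*}[\cite{Cha23,Cha24}]
A pseudometric $d^{\mathscr F}$ attached to a family $\mathscr F$ of Lagrangians is of \emph{Chekanov type} if, given $L$, $L'$ and $\delta>0$, there are $F_1,\dots,F_l\in\mathscr F$ with the following property. After any small Hamiltonian perturbation making these Lagrangians pairwise transverse, each point of $L\cup L'$ lies on a nonconstant $J$-holomorphic polygon with boundary on them and area at most $d^{\mathscr F}(L,L')+\delta$. A \emph{metric of Chekanov type} is a maximum $\max\{d^{\mathscr F},d^{\mathscr F'}\}$ of two such pseudometrics, where $\overline{\bigcup\mathscr F}\cap\overline{\bigcup\mathscr F'}$ is discrete.
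\end{defn*}

The Hofer and spectral metrics are of this type with $\mathscr F=\mathscr F'=\varnothing$; see~\cite{Cha23}. Metrics may take the value $+\infty$.

We use two standard facts. First, let $\iota_t$ be a Lagrangian isotopy with $\iota_t^*\omega(\partial_t\iota_t,\cdot)=dh_t$. Such an isotopy is called \emph{exact}. Extending $h_t$ to $M$ shows that its ends are Hamiltonian isotopic, at Hofer distance at most $\int\osc h_t\,dt$. Second, if $\lambda$ is a primitive of $\omega$ on a small ball near $W$ and $\ell$ denotes length, then
\begin{equation}\label{iso}
\Big|\int_c\lambda\Big|\le C\,\ell(c)^2
\end{equation}
for every loop $c$ in that ball.

\subsection{Primitives on tame Lagrangians}\label{ss:prim}

\begin{lem}\label{lem:prim}
There are $r_1,C>0$ such that, for each $L\in\T^\star_{a,r}$, the form $\omega$ has a primitive $\lambda$ on the neighbourhood $B_{r_1}(L)$ with $|\lambda|\le C$ and $\lambda|_L$ exact.
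\end{lem}
\begin{proof}
For $\star=e$, take the Liouville form. Let $\star=m(\rho)$. A short loop in $L$ bounds a small disk, whose symplectic area lies in $\rho\Z$. By~\eqref{iso}, that area vanishes if the length is below a uniform constant $\ell_0$.

Fix a small $t>0$ and put $b=10at$. Let $\{x_i\}$ be a maximal $t$-separated subset of $L$, and let $\lambda_i$ be the radial primitive of $\omega$ on $B_{3ab}(x_i)$. Cut any loop in $L\cap B_b(x_i)$ into short arcs, and join their ends to $x_i$ by paths in $L$ of length at most $ab$. This writes the loop as a sum of loops of length at most $3ab<\ell_0$. Hence $\lambda_i=df_i$ on the component of $L\cap B_b(x_i)$ through $x_i$, and we take $f_i(x_i)=0$.

When $d_M(x_i,x_j)<4t$, write $\lambda_i-\lambda_j=dg_{ij}$ on the convex set $B_b(x_i)\cap B_b(x_j)$, with $g_{ij}=f_i-f_j$ at $x_i$. By tameness, every point of $L\cap B_{4t}(x_i)$ is joined to $x_i$ by a path in $L$ inside this convex set. So $g_{ij}=f_i-f_j$ on $L\cap B_{4t}(x_i)$. Evaluating at $x_i$, we get $g_{ij}+g_{jl}=g_{il}$ on triple intersections of the balls $B_{2t}(x_i)$.

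Take a partition of unity $\{\beta_j\}$ on $B_{t/2}(L)$ subordinate to these balls, with uniformly bounded gradients, and put $g_i=\sum_j\beta_jg_{ij}$. The forms $\lambda_i-dg_i$ glue to a uniformly bounded primitive $\lambda$. The functions $f_i-g_i$ glue to a primitive of $\lambda|_L$.
\end{proof}

\begin{lem}\label{lem:close}
There are $\delta_0,C>0$ with the following property. Let $L,L'\in\T^\star_{a,r}$ satisfy $\delta_H(L,L')\le\delta\le\delta_0$, and let $\lambda$ be given by Lemma~\ref{lem:prim} for $L$. Suppose that $\lambda|_L=df$ and $\lambda|_{L'}=df'$. Then $\osc f\le C$ and, after adding a constant to $f'$,
\[
|f(x)-f'(x')|\le C\delta\qquad\text{whenever }d_M(x,x')\le\delta .
\]
\end{lem}
\begin{proof}
Cover $W$ by $N$ open balls of radius $r/2$. Their traces on $L$ have $d_L$-diameter at most $ar$. As $L$ is connected, its intrinsic diameter is at most $D=Nar$. This bounds $\osc f$.

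For $x\in L$ and $x'\in L'$ at distance at most $\delta$, set
\[
\Delta(x,x')=f'(x')-f(x)-\int_{[x,x']}\lambda,
\]
where $[x,x']$ is the minimizing geodesic. Let $(y,y')$ be another such pair with $d_L(x,y)\le\delta$. Then $d_{L'}(x',y')\le3a\delta$. So $\Delta(x,x')-\Delta(y,y')$ is the integral of $\lambda$ over a loop of length at most $(3+3a)\delta$, and~\eqref{iso} bounds it by $C\delta^2$. Any two pairs are linked by at most $D/\delta+1$ such steps, so $\osc\Delta\le C\delta$. Finally, $|\int_{[x,x']}\lambda|\le C\delta$.
\end{proof}

\section{Metric properties of the tame spaces}\label{sec:tame}
Here $a$ is arbitrary. In Subsection~\ref{ss:low}, we bound admissible metrics from below in both the exact and monotone cases. In Subsection~\ref{ss:up}, we bound $d_H$ from above in the exact case.

\subsection{The lower bound}\label{ss:low}

\begin{lem}\label{lem:mono}
There are $t_0,c>0$ with the following property. Let $L\in\T^\star_{a,r}$, and let $u$ be a nonconstant $J$-holomorphic polygon through $x\in L$. If $t\le t_0$ and $\overline B_t(x)$ meets no boundary condition of $u$ other than $L$, then $\omega(u)\ge ct^2$.
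\end{lem}
\begin{proof}
Take $\lambda$ from Lemma~\ref{lem:prim}, with $\lambda|_L=df$. For $0<s\le t$, let $A(s)>0$ be the area of $u$ on the compact set $u^{-1}(\overline B_s(x))$. For almost every $s$, its boundary consists of pieces mapped to $L$ and of finitely many curves $c_j$ in $\partial B_s(x)$. Each $c_j$ is a loop or an arc with ends on $L$. Stokes' theorem gives
\[
A(s)=\sum_j\Big(\int_{c_j}\lambda-\int_{\partial c_j}f\Big).
\]
Close each arc by a shortest path in $L$. The $j$-th term is then the integral of $\lambda$ over a loop in $B_{(2a+2)s}(x)$ of length at most $(1+a)\ell(c_j)$. By~\eqref{iso} and the coarea inequality,
\[
A(s)\le C\Big(\sum_j\ell(c_j)\Big)^2\le CA'(s)^2 .
\]
Thus the increasing function $\sqrt A$ has derivative at least $1/(2\sqrt C)$ almost everywhere.
\end{proof}

\begin{prop}\label{prop:low}
For every metric $d$ of Chekanov type, the identity $(\T^\star_{a,r},d)\to(\T^\star_{a,r},\delta_H)$ is uniformly continuous. If $\mathscr F=\varnothing$, then $d\ge c\,\delta_H^2$.
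\end{prop}
\begin{proof}
A sufficiently $C^\infty$-small perturbation of $L$ is $(2a,r/2)$-tame and lies in a fixed neighbourhood of $W$. Lemma~\ref{lem:mono} therefore gives
\begin{equation}\label{low}
d(L,L')\ge ct^2
\end{equation}
whenever $t\le t_0$ and some point of $L$ is at distance at least $2t$ from $L'\cup\overline{\bigcup\mathscr F}$, or from $L'\cup\overline{\bigcup\mathscr F'}$. The same holds with $L$ and $L'$ exchanged. Since $\delta_H\le\operatorname{diam}W$, the second claim follows.

For the first claim, note that the extrinsic diameter of $L$ has a uniform positive lower bound. Otherwise Lemma~\ref{lem:prim} would give a closed exact Lagrangian in a Darboux ball, contradicting Gromov's theorem~\cite{Gro}. Fix a small $s>0$ and suppose that $d_M(x,L')\ge2s$ for some $x\in L$. Then $L\cap\overline B_s(x)$ contains a continuum of diameter at least $s$.

There is $t=t(s)>0$ such that every continuum in $W$ of diameter at least $s$ has a point at distance at least $2t$ from $\overline{\bigcup\mathscr F}$ or from $\overline{\bigcup\mathscr F'}$. If not, a Hausdorff limit would be a nontrivial continuum in the discrete intersection of these sets. Taking also $t\le\min\{s/2,t_0\}$, we may apply~\eqref{low}.
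\end{proof}

\subsection{The upper bound for exact Lagrangians}\label{ss:up}

\begin{lem}\label{lem:contract}
Let $L,L'$ be Hamiltonian isotopic exact Lagrangians in a Liouville manifold $(M,\lambda)$, with primitives $f,f'$. For every $G\in C^\infty_c(M)$,
\[
d_H(L,L')\le\osc_L(f-G)+\osc_{L'}(f'-G).
\]
\end{lem}
\begin{proof}
Let $\psi^t$ be the Liouville flow of $\lambda-dG$. The isotopy $\iota_t=\psi^{-t}|_L$ satisfies
\[
\iota_t^*\omega(\partial_t\iota_t,\cdot)=-\iota_t^*(\lambda-dG)=-e^{-t}d(f-G).
\]
Hence $d_H(L,\psi^{-t}L)\le\osc_L(f-G)$ for all $t\ge0$, and likewise for $L'$. Conjugating a Hamiltonian isotopy by $\psi^{-t}$ multiplies its Hofer length by $e^{-t}$. So $d_H(\psi^{-t}L,\psi^{-t}L')\le e^{-t}d_H(L,L')$, which tends to $0$ because $d_H(L,L')$ is finite. The triangle inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $\delta=2\delta_H(L,L')>0$. If $\delta>\delta_0$, use Lemma~\ref{lem:contract} with $G=0$ and the uniform bound on $\osc f$ and $\osc f'$.

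Otherwise, normalize $f'$ as in Lemma~\ref{lem:close}. Cover $L\cup L'$ by finitely many balls $B_\delta(x_i)$ with $x_i\in L$. Take functions $\beta_i\ge0$ supported in these balls and summing to $1$ on $L\cup L'$, and set $G=\sum_i f(x_i)\beta_i$. Then $|f-G|\le C\delta$ on $L$ by tameness, and $|f'-G|\le C\delta$ on $L'$ by Lemma~\ref{lem:close}. Lemma~\ref{lem:contract} gives $d_H(L,L')\le C\delta$.

With Proposition~\ref{prop:low}, this proves both inequalities and the uniform equivalence. Each completion is therefore the closure of our set among the nonempty compact subsets of $W$, which is compact.
\end{proof}

\section{Almost isometric Lagrangians}\label{sec:flat}
We now prove Theorem~\ref{B} by smoothing a Lagrangian one dyadic scale at a time. Subsection~\ref{ss:charts} describes the charts, and Subsection~\ref{ss:smooth} shows that the step at scale $s$ costs at most $s^2$ in Hofer length. In Subsection~\ref{ss:end}, we see that nearby Lagrangians can be smoothed to the same one.

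\subsection{Good charts}\label{ss:charts}
Let $L\in\T^\star_{a,r}$. Fix a primitive $\lambda$ on an open set $U\supseteq B_{r_1/2}(L)$, with $|\lambda|\le C$ and $\lambda|_L$ exact. If $N\subseteq U$ is a $\lambda$-exact Lagrangian with a chosen primitive, we write $\hat N\subseteq U\times\R$ for the graph of that primitive. It is Legendrian for $dz-\lambda$.

Moser's argument, applied to the exponential maps, attaches a Darboux chart $(q,p)$ to each unitary frame at each $x\in W$. These charts have uniform size and uniformly bounded derivatives. Given a point $\hat x$ above $x\in U$, such a chart lifts to coordinates $(q,p,z)$ centred at $\hat x$, in which the contact form is $dz-p\,dq$. Dividing $(q,p)$ by $s$ and $z$ by $s^2$ gives an \emph{$s$-chart} $\kappa$. In these rescaled coordinates, put
\[
\Bx_\kappa(R)=\{|q|<R,\ |p|<R\}\subseteq M,\qquad \Bx_\kappa=\Bx_\kappa(10),\qquad D_\kappa=\{|q|\le20,\ p=0,\ z=0\}.
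\]

Let $\eta\in(0,\frac1{10})$ be a dimensional constant, to be fixed below. All scales will be at most some $s_0$, so small that each $s$-chart is $(1+\eta)$-bi-Lipschitz for $s^{-2}g$ on $\Bx(1000)$. Consider two charts whose scales differ by a factor at most $2$ and whose boxes meet. Over $\Bx(50)$, their transition map has the form
\begin{equation}\label{trans}
(q,p,z)\mapsto\big(\Phi(q,p),\,bz+S(q,p)\big),\qquad b\in[\tfrac14,4],\quad dS=\Phi^*(p\,dq)-b\,p\,dq .
\end{equation}
After decreasing $s_0$, the map $\Phi$ is $\eta$-close to a similarity in $C^2$. In particular, $|dS|$ has a dimensional bound.

\begin{defn*}
An $s$-chart centred on $\hat L$ is \emph{good for $L$} if $|p|+|z|\le\eta$ on the part of $\hat L$ over $\Bx(100)$, and each point $(q,0)$ with $|q|\le20$ is within coordinate distance $\eta$ of $L$.
\end{defn*}

By Lemma~\ref{lem:flat} in the appendix, there is $a(n,\eta)>1$ such that, for $a\le a(n,\eta)$ and a uniform $s_0$, every point of $\hat L$ is the centre of a good $s$-chart for every $s\le s_0$. We assume this from now on.

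A \emph{jet} $\xi$ is a point of $U\times\R$ together with a Lagrangian plane $P$ at its projection to $M$. Its error in a chart $\kappa$ is
\[
e_\kappa(\xi)=|p|+|z|+\angle(P,\R^n),
\]
where $\angle$ is the largest principal angle and $\R^n=\{p=0\}$. On the $1$-jet graph of a function $u(q)$, this equals $|du|+|u|+\arctan\|D^2u\|$.

\begin{lem}\label{lem:compare}
There is a dimensional constant $C_0\ge1$, independent of $\eta$, with the following property. Let $\kappa,\kappa'$ have scales differing by a factor at most $2$, with $\kappa'$ good for $L$. Suppose that each point of $D_\kappa$ is within $3\eta$ of $\hat L$ in the coordinates $\kappa$, as happens when $\kappa$ is good for $L$. Then
\[
e_{\kappa'}\le C_0(e_\kappa+\eta)\qquad\text{over }\Bx_\kappa\cap\Bx_{\kappa'} .
\]
The same statement holds if the coordinate $z$ is omitted throughout.
\end{lem}
\begin{proof}
If the boxes meet, the $3\eta$-neighbourhood of $D_\kappa$ lies over $\Bx_{\kappa'}(100)$. By~\eqref{trans} and goodness of $\kappa'$, we get $|p'|+|z'|\le C\eta$ along $D_\kappa$. The $p'$-component of the similarity approximating $\Phi$ is then $O(\eta)$ on this disk, hence so is its derivative along the disk. Thus $e_{\kappa'}\le C\eta$ on the jets of $D_\kappa$. By~\eqref{trans} again, $e_{\kappa'}$ is Lipschitz in the coordinates $\kappa$, with a dimensional constant. Finally, a jet $\xi$ is within $Ce_\kappa(\xi)$ of the jet of $D_\kappa$ with the same $q$.
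\end{proof}

\subsection{Smoothing at one scale}\label{ss:smooth}
Let $E_s(\xi)$ be the infimum of $e_\kappa(\xi)$ over the good $s$-charts for $L$ such that $\xi$ lies over $\Bx_\kappa$. Suppose that $E_s\le\epsilon$ on the jets of a closed exact Lagrangian $N$, and that
\begin{equation}\label{small}
C_0(\epsilon+\eta)\le\tfrac1{100}.
\end{equation}
Then $N\subseteq B_{s/10}(L)$, and $e_\kappa\le\frac1{100}$ on $N\cap\Bx_\kappa$ for every good $s$-chart. So the projection $N\cap\Bx_\kappa\to\{|q|<10\}$ is a proper local diffeomorphism, and $N\cap\Bx_\kappa$ is a finite disjoint union of graphs. The number of these sheets is constant along any isotopy obeying the same bound.

\begin{defn*}
An \emph{$(s,\epsilon)$-model} of $L$ is a closed $\lambda$-exact Lagrangian $N\subseteq U$, with a chosen primitive, such that $E_s\le\epsilon$ on its jets and $N$ has exactly one sheet in the box of every good $s$-chart.
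\end{defn*}

The point of the next lemma is that its output does not depend on the model we start from. Errors therefore do not accumulate from scale to scale.

\begin{lem}\label{lem:flatten}
There are dimensional constants $\epsilon_0,C_1>0$, independent of $\eta$, such that the following holds if $\eta\le\epsilon_0$. For each $s\le s_0$ there is an $(s,C_1\eta)$-model $L_s$ of $L$ such that every $(s,\epsilon_0)$-model of $L$ is joined to $L_s$ by an exact isotopy in $B_s(L)$ of Hofer length at most $s^2$.
\end{lem}
\begin{proof}
Choose a maximal $s$-separated set $\{x_i\}\subseteq L$ and a good $s$-chart $\kappa_i$ at each $x_i$. Colour the indices with a dimensional number $m$ of colours, so that boxes of the same colour are disjoint. Fix a cutoff $\chi(q)$ which equals $1$ on $\{|q|\le3\}$ and is supported in $\{|q|<4\}$.

Let $N_0$ be an $(s,\epsilon_0)$-model. We define $N_l$ from $N_{l-1}$ for $l=1,\dots,m$. Over each box of colour $l$, the Legendrian $\hat N_{l-1}$ is the $1$-jet graph of a function $u$. Deform it through the $1$-jet graphs of $(1-t\chi)u$, for $t\in[0,1]$. This is an exact isotopy, generated by $\pm s^2\chi u$. We follow each point by keeping its coordinate $q$ fixed.

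By Lemma~\ref{lem:compare} and the Leibniz rule, if $E_s\le\epsilon$ at a given point before this step, then
\begin{equation}\label{step}
E_s\le C'(\epsilon+\eta)
\end{equation}
at that point during and after it. The point moves by at most $C'(\epsilon+\eta)s$. Here $C'\ge1$ is dimensional. As there are only $m$ steps, we can choose $\epsilon_0$ so that~\eqref{small} holds throughout, each point moves by at most $s/2$ in total, and the total Hofer length is at most $s^2$. In particular, there is always one sheet in each good box, so all steps are defined.

Every point starts within $\frac{11}{10}s$ of some $x_i$, so it stays in $\{|q|<2\}$ in $\kappa_i$. Just after the step of the colour of $i$, its jet is a jet of $D_{\kappa_i}$, where $E_s=0$. Applying~\eqref{step} to the remaining steps gives $E_s\le C_1\eta$ on $N_m$, with $C_1=C'+\dots+C'^m$.

It remains to see that $N_m$ is independent of $N_0$. The $l$-th step moves points by the map $\Pi_l$ given over the boxes of colour $l$ by
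\[
(q,p,z)\mapsto\big(q,\ (1-\chi)p-z\,d\chi,\ (1-\chi)z\big),
\]
and by the identity elsewhere. This map does not depend on $N_0$. By the previous paragraph, each point of $\hat N_m$ has the form $\Pi_m\cdots\Pi_{l+1}(y)$, where $y=(q,0,0)$ with $|q|<2$ in a chart of colour $l$. For any other initial model $N_0'$, the point $y$ lies on $\hat N'_l$. Hence $\hat N_m\subseteq\hat N'_m$, and equality follows by symmetry. We set $L_s=N_m$.
\end{proof}

We now fix $\eta$ with $C_0(C_1+1)\eta\le\epsilon_0$, and we put $a_n=a(n,\eta)$.

\begin{lem}\label{lem:transfer}
Let $L,L'\in\T^\star_{a_n,r}$ be exact for the same $\lambda$, and let $s,s'\le s_0$. Then $L'_s$ is an $(s',\epsilon_0)$-model of $L$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\hat L'=\hat L$ and $s'=2s$;
\item $s'=s$, and the Hausdorff distance from $\hat L$ to $\hat L'$ in $U\times\R$ is at most $c_1s^2$, for a suitable uniform $c_1>0$.
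\end{enumerate}
\end{lem}
\begin{proof}
As $\lambda$ is bounded, the coordinates of an $s$-chart are $Cs^{-2}$-Lipschitz. So for $c_1$ small, every $s$-chart which is good for $L'$ satisfies the hypothesis on $\kappa$ in Lemma~\ref{lem:compare}. Each point of $L'_s$ is within $s$ of $L$, and thus lies in the box of a good $s'$-chart for $L$. It follows that $E_{s'}\le C_0(C_1+1)\eta\le\epsilon_0$ on $L'_s$.

Let $\kappa$ be a good $s'$-chart for $L$ at $x$. Take a good $s$-chart for $L'$ at a point of $L'$ nearest to $x$. The part of $L'_s$ over $\{|q|<1\}$ in the box of that chart is nonempty and connected. It lies in $\Bx_\kappa$ and contains $L'_s\cap B_{s/2}(x)$. Every sheet of $L'_s$ in $\Bx_\kappa$ meets $B_{s/2}(x)$, so there is exactly one.
\end{proof}

\begin{prop}\label{prop:smooth}
For $L\in\T^\star_{a_n,r}$ and $s\le s_0$, there is an exact isotopy in $B_s(L)$ from $L$ to $L_s$ of Hofer length at most $2s^2$.
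\end{prop}
\begin{proof}
Since $L$ is smooth and embedded, it is a $(2^{-j}s,0)$-model of itself for $j$ large. Apply Lemma~\ref{lem:flatten} and Lemma~\ref{lem:transfer}(i) alternately. The total length is at most $\sum_{i\ge0}4^{-i}s^2$.
\end{proof}

\subsection{Comparing nearby Lagrangians}\label{ss:end}
To apply Lemma~\ref{lem:transfer}(ii) in the monotone case, we need a common primitive. The argument adapts that of~\cite[Lemma~1]{Cha24}.

\begin{lem}\label{lem:exact}
Let $L,L'\in\T^{m(\rho)}_{a_n,r}$, and let $\lambda$ be given by Lemma~\ref{lem:prim} for $L$. If $\delta_H(L,L')$ is below a uniform constant, then $\lambda|_{L'}$ is exact.
\end{lem}
\begin{proof}
Take $s=s_0$ and suppose that $\delta_H(L,L')\le\eta s/2$. Construct $L'_s$ using the primitive given by Lemma~\ref{lem:prim} for $L'$. By Lemma~\ref{lem:compare} without $z$, both $L_s$ and $L'_s$ satisfy $|p|+\angle\le\frac1{100}$ in the boxes of all good $s$-charts for $L$.

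Let $D'$ be a disk with boundary $c'$ on $L'_s$. Subdivide $c'$ finely, and choose a point of $L_s$ within $s/10$ of each division point. Join consecutive points inside the single sheet of $L_s$ in a good box. This gives a loop $c$ in $L_s$ with $d_M(c(t),c'(t))\le s$, and the tangent planes at $c(t)$ and $c'(t)$ make an angle less than $\frac1{10}$. Attaching the thin cylinder between these loops to $D'$ gives a disk $D$ on $L_s$ with the same Maslov index. Both Lagrangians are $\rho$-monotone, so
\[
\int_{c'}\lambda=\int_{c'}\lambda-\int_c\lambda=\omega(D')-\omega(D)=0 .
\]
Since $L'_s$ bounds enough disks, it is $\lambda$-exact. The exact isotopy from $L'$ to $L'_s$ stays in the domain of $\lambda$, so $L'$ is $\lambda$-exact as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\delta=\delta_H(L,L')>0$ be small. Both Lagrangians are exact for one $\lambda$, by Lemma~\ref{lem:exact} in the monotone case. By Lemma~\ref{lem:close}, they have lifts at Hausdorff distance at most $C\delta$. Define $s$ by $c_1s^2=C\delta$, so that $s\le s_0$ when $\delta$ is below a uniform $R$. Then $L'_s$ is an $(s,\epsilon_0)$-model of $L$ by Lemma~\ref{lem:transfer}(ii). Lemma~\ref{lem:flatten} and Proposition~\ref{prop:smooth} give
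\[
d_H(L,L')\le d_H(L,L_s)+d_H(L_s,L'_s)+d_H(L'_s,L')\le5s^2=5C\delta/c_1 .
\]
Uniform equivalence and compactness follow as for Theorem~\ref{A}. Finitely many sets of $\delta_H$-diameter at most $R$ cover $\T^\star_{a_n,r}$, and each lies in one Hamiltonian isotopy class. Distinct classes are at $\delta_H$-distance at least $R$, hence at positive $d$-distance by Proposition~\ref{prop:low}.
\end{proof}

\section{Examples with a large tameness constant}\label{sec:ex}
We finally prove Theorem~\ref{Cth}. The $L_j$ are surgeries of two spheres meeting in two points, and they differ by handle slides performed at smaller and smaller scales. Self-similarity keeps them uniformly tame, as we check in Subsection~\ref{ss:constr}. We distinguish them in Subsection~\ref{ss:floer} and treat the products with a circle in Subsection~\ref{ss:circle}.

\subsection{The construction}\label{ss:constr}
Write $q=(z,w)\in\C^2=\R^4$, and consider the $2$-homogeneous function
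\[
h(q)=\operatorname{Re}\big(z^2+w^3/|q|\big).
\]
Let $\beta$ be a cutoff equal to $1$ near $0$. For small $t>0$, the function $\operatorname{Re}(z^2+w^3+t\beta w)$ has exactly two critical points, $(0,\pm i\sqrt{t/3})$. Both are nondegenerate, of index $2$ and value $0$. Precompose it with the diffeomorphism $(z,w)\mapsto(z,\alpha(|q|)w)$, where $\alpha>0$ is constant near $0$, $\alpha(x)=x^{-1/3}$ for large $x$, and $(x\alpha)'>0$. After rescaling, we get a Morse function $g_0$ with two critical points, of index $2$ and value $0$, and with $g_0=h$ on $\{|q|\ge1\}$. This also shows that $dh\ne0$ away from $0$.

The set $H=S^3\cap\{h\le0\}$ is half of the Milnor open book of the trefoil. It is thus one side of a genus two Heegaard splitting of $S^3$, which is standard~\cite{Wal}. Sliding one handle over the other is realized by an ambient isotopy which returns $H$ to itself (see also~\cite{Sch}). Composing two such slides, we get a diffeomorphism $\sigma_1$ of $(S^3,H)$, isotopic to the identity of $S^3$, which acts on $H^1(H;\Z)=\Z^2$ by a hyperbolic matrix $\Sigma$.

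The quotient $h/(h\circ\sigma_1)$ is smooth and positive on $S^3$, because both functions define $H$. So
\[
\sigma(x\theta)=x\,\sqrt{h/(h\circ\sigma_1)}(\theta)\;\sigma_1(\theta),\qquad x>0,\ \theta\in S^3,
\]
is a $1$-homogeneous diffeomorphism of $\R^4\setminus\{0\}$ with $h\circ\sigma=h$. It is isotopic to the identity through $1$-homogeneous diffeomorphisms. Cutting off this isotopy gives a diffeomorphism $\tau$ of $\R^4$ which is the identity on $\{|q|\le2\}$ and equals $\sigma$ on $\{|q|\ge R\}$, for some $R>2$. Put
\[
\tau_l(q)=R^l\tau(R^{-l}q),\qquad g_j=g_0\circ\tau_0\circ\tau_1\circ\dots\circ\tau_{j-1}.
\]
Then $g_j=g_0$ on $\{|q|\le2\}$ and $g_j=h$ on $\{|q|\ge R^j\}$. On the shell $\{R^l\le|q|\le R^{l+1}\}$, with $l<j$, the identity $h\circ\sigma=h$ gives $g_j(q)=R^{2l}(h\circ\tau)(R^{-l}q)$. Hence, uniformly in $j$,
\begin{equation}\label{self}
c|q|\le|dg_j|\le C|q|\quad\text{and}\quad\|D^2g_j\|\le C\qquad\text{on }\{|q|\ge1\}.
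\end{equation}

Give the unit ball of $T^*\R^4$ the radial Liouville form. The cones $\R^4$ and $\graph dh$ meet its boundary in two disjoint Legendrian spheres. Attach Weinstein handles along them and complete. The result is our manifold $X$, which is homotopy equivalent to $S^4\vee S^4$.

Let $\epsilon_j=\epsilon R^{-2j}$ with $\epsilon$ small, and let $h_j(q)=\epsilon_j^2g_j(q/\epsilon_j)$. The cores of the handles close up $\R^4$ and $\graph dh_j$ to Lagrangian spheres $A$ and $B_j$. These meet transversally in two points of the same index and action. Linear interpolation of the $h_j$ shows that the $B_j$ are all Hamiltonian isotopic.

Let $Y_j\subseteq T^*\R^4$ be the Lagrangian surgery~\cite{Pol} of $\R^4$ and $\graph dg_j$ at both points. We use two handles of the same size, lying over $\{|q|<1\}$ and independent of $j$. Of the two possible orders, we take the one corresponding to cones of morphisms from the zero-section to the graph. Let $L_j\subseteq X$ be $\epsilon_jY_j$ closed up by the cores. It is a surgery of $A$ and $B_j$. It is exact and has vanishing Maslov class, because the actions, indices and handle sizes at the two points agree.

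\begin{lem}\label{lem:tameex}
The $L_j$ are uniformly tame, have bounded volume, and Hausdorff-converge. The oscillations of their primitives tend to $0$.
\end{lem}
\begin{proof}
We claim that $d_{Y_j}(x,y)\le C|x-y|$ for all $x,y\in Y_j$. Over $\{|q|\le2\}$, $Y_j$ is a fixed compact connected submanifold with boundary, so the claim holds there. Over $\{|q|\ge1\}$ it consists of two sheets. Each is a uniformly Lipschitz graph by~\eqref{self}, so the claim holds on each sheet. In the remaining cases, the points lie on different sheets, or one has $|q|\le1$ and the other $|q|\ge2$. Then~\eqref{self} gives $|x-y|\ge c(|q(x)|+|q(y)|)$. Going radially to the central piece and back joins them by a path of length at most $C(|q(x)|+|q(y)|)$. This proves the claim.

Outside a ball of radius $C\epsilon_jR^j\to0$, the $L_j$ coincide with the two capped cones. Uniform tameness and Hausdorff convergence follow, and~\eqref{self} bounds the volume. The Liouville form vanishes on the capped cones. With the claim, this bounds the oscillation of a primitive by $C(\epsilon_jR^j)^2$.
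\end{proof}

\subsection{Floer cohomology}\label{ss:floer}
We work in the $\Z$-graded exact Fukaya category of $X$ over $\Q$~\cite{Sei}. We use three standard results.
\begin{enumerate}[label=(F\arabic*)]
\item The trace of a surgery $L$ of $A$ and $B$ is a Lagrangian cobordism homotopy equivalent to $A\cup B$. If it is exact, graded and spin, it induces an exact triangle $B\to L\to A\to B[1]$ for the induced brane structures. See~\cite{BC1,BC2}, and~\cite[Section~4]{Hau} for signs and gradings.
\item Floer groups and products of closed exact Lagrangians in an exactly embedded Liouville subdomain can be computed in that subdomain~\cite[Lemma~7.5]{Sei}.
\item The local Floer cohomology of the zero-section and $\graph dg$ is the local Morse cohomology of $g$. The identification matches generators up to sign and respects continuation maps. See~\cite{Flo,Poz}, and~\cite{Abo} for signs.
\end{enumerate}

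\begin{prop}\label{prop:HF}
There is $N$ such that $HF^*(L_i,L_j)=0$ whenever $|i-j|\ge N$, for all spin structures.
\end{prop}
\begin{proof}
Grade $B_j$ so that $V=HF^*(A,B_j)\cong\Q^2$ lies in degree $1$. Then $HF^*(B_j,A)$ lies in degree $3$. The trace of the surgery is exact and graded, and is homotopy equivalent to $S^1\vee S^4\vee S^4$. Both spin structures of $L_j$ extend over it. By (F1), each of them gives a triangle
\[
B_j\to L_j\to A\xrightarrow{\ x\ }B_j[1],\qquad x\in V.
\]
We have $x\ne0$, since $HF^0(L_j,L_j)=\Q$. The triangle shows that $HF^0(B_j,L_j)=\Q$. It also shows that $\Q x$ is the kernel of the map $V\to HF^1(A,L_j)$ given by the product with a generator of that group.

Shrinking the two surgery handles is an exact isotopy, and it brings $L_j$ into an arbitrarily thin plumbing neighbourhood of $A\cup B_j$. This Liouville domain is exactly embedded, because the two actions agree. Up to scaling, the domain and its three Lagrangians do not depend on $j$. By (F2), the line $\Q x$, written in the basis of the two intersection points, therefore lies in a finite set independent of $j$. The finite set accounts for the spin structures and the signs of the generators.

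Next we identify the groups $V$ for different $j$ by continuation. The spheres are conical near the boundary of the unit ball, with primitives vanishing outside it, and their intersections and isotopies lie inside it. The maximum principle thus confines the relevant strips to the ball. By (F3),
\[
V\cong H^2(\R^4,\{h\le-b\};\Q)\cong H^1(H;\Q)\qquad(b\gg0).
\]
(The opposite sign convention replaces $H$ by the complementary handlebody, on which $\sigma_1$ also acts hyperbolically, by Alexander duality.) The diffeomorphism $\tau_0\circ\dots\circ\tau_{j-1}$ pulls $g_0$ back to $g_j$, fixes the critical points, and equals $\sigma^j$ near infinity. So the basis of $V$ given by $A\cap B_j$ is, up to signs, the image under $\Sigma^j$ of the basis given by $A\cap B_0$. Hence $\Q x\in\Sigma^j\mathcal S$ for one finite set $\mathcal S$ of lines in $\Q^2$. No nonzero power of $\Sigma$ fixes a rational line. So there is $N$ with $\Sigma^i\mathcal S\cap\Sigma^j\mathcal S=\varnothing$ for $|i-j|\ge N$.

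For such $i$ and $j$, the objects $L_i$ and $L_j$ are extensions of $A$ by $B=B_0$, with linearly independent classes $x,y\in V$. There is a spectral sequence converging to $HF^*(L_i,L_j)$ with first page
\[
HF^*(A,A)\oplus HF^*(B,B)\oplus HF^*(A,B)\oplus HF^*(B,A).
\]
In degrees at most $2$, this page consists of the two units in degree $0$ and of $V$ in degree $1$. The differential sends the units to $\pm x$ and $\pm y$. So $HF^l(L_i,L_j)=0$ for $l\le2$. The same holds with $i$ and $j$ exchanged, and the duality $HF^l(L_i,L_j)\cong HF^{4-l}(L_j,L_i)^\vee$ gives the other degrees.
\end{proof}

\subsection{Products with a circle}\label{ss:circle}
Let $S^1\subseteq\C$ be the unit circle and put $K_j=L_j\times S^1$. These Lagrangians are uniformly tame and $\frac\pi2$-monotone, with minimal Maslov number $2$. They bound enough disks because $X\times\C$ is simply connected.

\begin{lem}\label{lem:isot}
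The $K_j$ are all Hamiltonian isotopic.
\end{lem}
\begin{proof}
Let $L'_j$ be $\epsilon_jY_0$ closed up by the cores. Varying the scale gives an exact isotopy from $L_0$ to $L'_j$. The Lagrangians $L'_j$ and $L_j$ differ only on the graph sheet over the shell $\Omega=\{2\epsilon_j\le|q|\le\epsilon_jR^j\}$. Interpolating linearly between $g_0$ and $g_j$ gives exact Lagrangian immersions $\iota_t\colon Q\to X$ from $L'_j$ to $L_j$. Each double point consists of a point of the graph sheet over $\Omega$ and a point of the zero-section over $\Omega$.

Take $F\colon Q\to\R$ equal to $1$ on the first of these sets and to $0$ on the second, and put $F_t=t(1-t)F$. Extend $\iota_t$ to symplectic immersions $\Psi_t$ of a neighbourhood of the zero-section in $T^*Q$. Define
\[
e_t(x,u+iv)=\big(\Psi_t(x,v\,dF_t(x)),\ u+F_t(x)+iv\big).
\]
Along $Q\times\{0\}$, the map $e_t$ is injective and has injective differential. So it embeds $Q\times\{|u+iv|\le\varrho\}$ for some $\varrho>0$ and all $t$. If $\lambda$ is the Liouville form of $X$, then modulo exact forms
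\[
e_t^*(\lambda+u\,dv)\equiv v\,dF_t+(u+F_t)\,dv\equiv u\,dv .
\]
Thus $e_t$ restricts to an exact isotopy from $L'_j\times\varrho S^1$ to $L_j\times\varrho S^1$.

Now apply the Liouville flow of $X\times\C$ until the circle has radius $1$. This preserves the relation of being Hamiltonian isotopic. On the first factor, it moves $L'_j$ and $L_j$ by exact isotopies. Hence $K_j$ is Hamiltonian isotopic to $K_0$.
\end{proof}

\begin{lem}\label{lem:far}
If $i$ and $j$ are large and $|i-j|\ge N$, then $d_H(K_i,K_j)\ge\frac12$.
\end{lem}
\begin{proof}
We use torsion in Floer cohomology, as in~\cite{FOOO,Ush}. Let $\Lambda_0$ be the Novikov ring over $\Q$, with variable $T$ and nonnegative real exponents. Call a finitely generated free complex over $\Lambda_0$ \emph{$e$-contractible} if $T^e\,\mathrm{id}$ is nullhomotopic. For $e<1$, this property only depends on the differential modulo $T$. Indeed, suppose that $\partial P+P\partial=T^e$ and that $\partial'$ is a differential congruent to $\partial$ modulo $T$. Then $\partial'P+P\partial'=T^eu$, where $u\equiv\mathrm{id}$ modulo $T^{1-e}$. So $u$ is an invertible chain map for $\partial'$, and $Pu^{-1}$ is the required homotopy.

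Suppose that $\phi(K_i)=K_j$ with $\|\phi\|_H<e<\frac12$. Let $\tilde L$ be a $C^\infty$-small Hamiltonian perturbation of $L_i$, transverse to $L_i$ and $L_j$, and put $K=\tilde L\times(1+S^1)$. Choose a spin structure on $K_i$. Transport it to $K$ by the evident isotopy, and to $K_j$ by $\phi$. The three counts of Maslov $2$ disks then agree, so the complexes $\mathcal C_l=CF(K_l,K;\Lambda_0)$ are defined for $l=i,j$. Continuation gives chain maps $\mathcal C_i\to\mathcal C_j\to\mathcal C_i$ whose composite is homotopic to $T^e\,\mathrm{id}$~\cite{FOOO}.

Use a product almost complex structure. Each bounded component of the complement of the two circles has area greater than $1$, so the same holds for any strip with nonconstant projection to $\C$. Every spin structure on $K_l$ is a product. Modulo $T$, the complex $\mathcal C_l$ is therefore the sum of two copies of $CF(L_l,\tilde L;\Lambda_0)$, for some spin structure on $L_l$.

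The differential of the latter complex is the one over $\Q$, conjugated by the diagonal matrix with entries $T^{\text{action}}$. By Lemma~\ref{lem:tameex}, the actions lie in an interval of length less than $\frac12$. For $l=j$, the complex over $\Q$ is contractible by Proposition~\ref{prop:HF}. Conjugating a contraction and multiplying it by $T^{1/2}$ shows that $CF(L_j,\tilde L;\Lambda_0)$ is $\frac12$-contractible, and hence so is $\mathcal C_j$. It follows that $\mathcal C_i$ is $(e+\frac12)$-contractible. As $e+\frac12<1$, so is $CF(L_i,\tilde L;\Lambda_0)$. Inverting $T$, we contradict $HF^*(L_i,\tilde L)=H^*(L_i;\Q)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cth}]
Keep only the large indices divisible by $N$. Lemma~\ref{lem:tameex} gives the Riemannian properties. Proposition~\ref{prop:HF} gives (i), since Hamiltonian isotopic exact Lagrangians have nonzero Floer cohomology for matching spin structures. Lemmata~\ref{lem:isot} and~\ref{lem:far} give (ii).
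\end{proof}

\appendix
\section{Flatness of almost isometric Lagrangians}
We prove here the existence of the good charts of Subsection~\ref{ss:charts}. This is the only place where $a$ has to be close to $1$.

\begin{lem}\label{lem:flat}
For every $\eta\in(0,\frac1{10})$ there is $a=a(n,\eta)>1$ with the following property. For any ambient data and any $r>0$, there is $s_0>0$ such that, for all $L\in\T^\star_{a,r}$ and $s\le s_0$, each point of $\hat L$ is the centre of a good $s$-chart.
\end{lem}
\begin{proof}
For a given $L$, the conclusion holds at all sufficiently small scales, by smoothness. It is thus enough to choose $a$ and $s_0$ so that the conclusion at scale $s/2$ implies the conclusion at scale $s\le s_0$.

Suppose that this is impossible. We then get $a_i\to1$, Lagrangians $L_i$, points $x_i\in L_i$ and scales $s_i$ for which the implication fails at $x_i$. The ambient data may depend on $i$, but $s_i$ can be taken as small as we like in terms of them. Choose an $s_i$-chart centred at the point of $\hat L_i$ above $x_i$. We may assume that the domains of these charts exhaust $\R^{2n}$, that the rescaled metrics converge to the Euclidean one, and that the rescaled radii $r$ and $r_1$ tend to infinity. After passing to a subsequence, $L_i$ converges locally in the Hausdorff sense to a closed set $Z\ni0$.

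Given two points of $Z$, approximating points of $L_i$ are joined by paths in $L_i$ whose lengths tend to the Euclidean distance. These paths converge uniformly to the segment, so $Z$ is convex. The integral of $p\,dq$ over a loop formed by three such paths vanishes, by exactness. It passes to the limit, because the convergence is uniform and the lengths are bounded. So all triangles in $Z$ have zero symplectic area, and $Z$ spans an isotropic subspace.

We claim that $Z$ is a whole Lagrangian plane. Otherwise, by convexity, there is $y\in Z$ such that $Z-y$ lies in a closed half $P^+$ of an $n$-plane, with $0\in\partial P^+$. Take good $(s_i/2)$-charts at points converging to $y$. In the limit they give an $n$-plane $P'$ whose unit vectors are all within $\eta$ of $Z-y$. Since $\dim\partial P^+=n-1$, some unit vector $v\in P'$ is orthogonal to $\partial P^+$. One of $\pm v$ is then at distance $1$ from $P^+$, a contradiction.

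Rotate the unitary frames so that $Z=\R^n$. Then $p\to0$ uniformly on bounded parts of $L_i$, and every point $(q,0)$ with $|q|\le20$ is eventually within $\eta$ of $L_i$. At a point of $\hat L_i$ over $\Bx(100)$, the coordinate $z$ is the integral of $p\,dq$ along a path in $L_i$ of bounded length starting at the origin. So $z\to0$ uniformly there as well. The chart is therefore good for large $i$, which is the desired contradiction.
\end{proof}

\end{document}
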